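\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}

\begin{document}

\title[Germs with the same Jacobian ideal]{Highly singular function germs with the same Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jacobian criterion of Joi\c ta, Stockinger and Tib\u ar for fibre constancy yields topological triviality with a uniform Milnor radius, which answers a question of Manolescu. We then remove the deformation from the hypothesis: two real analytic germs with the same Jacobian ideal, and any singular locus, are topologically equivalent to $p(x)+q(y)$ and $p(x)-q(y)$ for some analytic germs $p,q$. We also weaken the analytic criterion for fibre constancy to a condition equivalent to partial Thom regularity.
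\end{abstract}

\maketitle

\section{Introduction}

The Jacobian ideal $(\partial f)$ of a function germ carries much of its topology when the singularity is complex and isolated. Far less is known for real germs and for large singular loci. The paper \cite{JST} starts from a question of Manolescu, which arose in Floer theory:

\smallskip
\noindent\textbf{\emph{Question 1.}} \emph{If the real analytic germs $F_t$ of a family all have the same Jacobian ideal, in what sense do their Milnor fibres have the same homology?}
\smallskip

Let $F(x,t)=F_t(x)$ be a $\bK$-analytic deformation of a non-constant singular germ $F_0:(\bK^n,0)\to(\bK,0)$, where $\bK=\bR$ or $\bC$ and $F_t(0)=0$. Put $\widetilde F=(F,t)$. Joi\c ta, Stockinger and Tib\u ar prove \cite[Theorems 1.3 and 5.6]{JST} that a one-parameter deformation has \emph{fibre constancy}, and that $\widetilde F$ has a Milnor--Hamm fibration, under the analytic condition
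\begin{equation}\label{eq:an}
|\partial_tF|\le c_{x_0}\|\partial_xF\| \ \text{ near } (x_0,0),\quad\text{for each } x_0\in\Sing F_0\setminus\{0\},
\end{equation}
and under the algebraic condition
\begin{equation}\label{eq:alg}
(\partial F_t)\subset\overline{(\partial F_0)}\quad\text{for all small } t,
\end{equation}
where the bar denotes the integral closure. Further criteria are due to Chen, Joi\c ta and Tib\u ar \cite{CJT}, who treat maps, and to Hof \cite{Ho} over $\bC$.

These results compare fibres inside a Milnor ball of $F_0$. Such a ball need not be a Milnor ball of $F_t$, and under \eqref{eq:an} the Milnor fibre of the germ $F_t$ can indeed jump (Example \ref{ex:jump}). We first show that \eqref{eq:alg} gives much more than fibre constancy. For a related triviality theorem on families $f+tg$, see Parusi\'nski \cite{Pa}.

\begin{theorem}\label{t:triv}
Let $F$ be a $\bK$-analytic deformation, with any number of parameters, which satisfies \eqref{eq:alg}. There are $r_0,\eta>0$ such that:
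\begin{enumerate}
\item[(a)] There is a continuous family of open embeddings $h_t:B_{r_0}\to\bK^n$, $\|t\|<\eta$, fixing $\Sing F_0$ pointwise, with $h_0=\mathrm{id}$ and $F_t\circ h_t=F_0$.
\item[(b)] For $0<r\le r_0$ and all small $\delta>0$, the map
\[
\widetilde F:\{\|x\|\le r,\ \|t\|<\eta,\ 0<|F|<\delta\}\to\{0<|s|<\delta\}\times\{\|t\|<\eta\}
\]
is a smooth locally trivial fibration. For each $t$ it restricts to the Milnor fibration of the germ $F_t$.
\end{enumerate}
\end{theorem}

Thus the Milnor fibres in Question 1 are diffeomorphic if the family is analytic. Its hypothesis, however, makes sense for any two germs.

\smallskip
\noindent\textbf{\emph{Question 2.}} \emph{How are two germs with the same Jacobian ideal related, if no deformation between them is given?}
\smallskip

Over $\bC$ one can join them inside their pencil, avoiding finitely many bad parameters. This step is used in the theorems of Mather--Yau \cite{MY} and Gaffney--Hauser \cite{GH}. Over $\bR$ it is not available, and the germs $x^4+y^4$ and $x^4-y^4$ show that the topology can change. Our main result says that such changes of sign are all that can happen.

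Write $f\sim g$ if $g=f\circ h$ for a homeomorphism germ $h$, and $f\oplus g$ for the sum $f(x)+g(y)$ in separate variables. The \emph{Jacobian algebra} and the \emph{Tjurina algebra} of $f$ are the quotients of the ring $\cA_n$ of analytic germs by $(\partial f)$ and by $(f,\partial f)$.

\begin{theorem}\label{t:main}
Let $R$ be the Jacobian or the Tjurina algebra of a singular real analytic germ. Let $m$ be the number of indecomposable summands of its module of differentials $\Omega_R$. There exist real analytic germs $f_1,\dots,f_m$ such that every real analytic germ $g$ whose Jacobian or Tjurina algebra is isomorphic to $R$ satisfies
\[
g\ \sim\ (\pm f_1)\oplus\dots\oplus(\pm f_m)\oplus Q
\]
for some choice of signs and some non-degenerate quadratic form $Q$.
\end{theorem}

There is no assumption on the singular locus. For forms defining smooth projective hypersurfaces, the link between equal Jacobian ideals and sums in separate variables appears in Ueda--Yoshinaga \cite{UY}. See Wang \cite{Wa} for singular forms, and Epure--Schulze \cite{ES} for monomial ideals.

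Let $M^\pm(f)=\overline B_r\cap f^{-1}(\pm\delta)$, $0<\delta\ll r\ll1$, be the two real Milnor fibres. We give the empty set reduced homology of rank one, in degree $-1$.

\begin{corollary}\label{c:main}
Let $f,g:(\bR^n,0)\to(\bR,0)$ be singular analytic germs with $(\partial f)=(\partial g)$.
\begin{enumerate}
\item[(a)] There are analytic germs $p,q$, one of them possibly in no variables, with $f\sim p\oplus q$ and $g\sim p\oplus(-q)$. At most $2^n$ topological types share a Jacobian ideal.
\item[(b)] The joins $M^+(f)*M^-(f)$ and $M^+(g)*M^-(g)$ are homotopy equivalent.
\item[(c)] If the real critical point is isolated, the four fibres $M^\pm(f)$, $M^\pm(g)$ have the same total reduced Betti number over any field.
\end{enumerate}
\end{corollary}

Since $p\oplus q$ and $p\oplus(-q)$ always have the same Jacobian ideal, (a) describes exactly which pairs of topological types occur. The number $2^m$ of sign choices in Theorem \ref{t:main} is sharp (Example \ref{ex:sharp}), although we do not determine which choices occur for a given $R$.

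Finally, we weaken the analytic condition \eqref{eq:an}. For a closed ball $U$, let $\omega_U(\e,t)$ be the largest oscillation of $F_t$ on a connected component of $\{x\in U:\|\partial F_t(x)\|\le\e\}$.

\begin{theorem}\label{t:sard}
For a one-parameter $\bK$-analytic deformation $F$, the map $\widetilde F$ is $\partial$-Thom regular if and only if each $x_0\in\Sing F_0\setminus\{0\}$ near $0$ is the centre of a ball $U$ with
\begin{equation}\label{eq:sard}
\omega_U(\e,t)=o(\e)\quad\text{as }(\e,t)\to(0,0).
\end{equation}
In this case $F$ is tame and has fibre constancy, and $\widetilde F$ has a Milnor--Hamm fibration.
\end{theorem}

The results fit together as follows:
\[
\begin{array}{c}
\boxed{\text{topological triviality}}\Longleftarrow\eqref{eq:alg}\Longrightarrow\eqref{eq:an}\Longrightarrow\eqref{eq:sard}\Longrightarrow\boxed{\text{fibre constancy}}\\[2mm]
\boxed{(\partial f)=(\partial g)\text{ over }\bR}\Longrightarrow\boxed{f\sim p\oplus q,\quad g\sim p\oplus(-q)}
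\end{array}
\]

The main work is in \S\ref{s:split}. A decomposition of $\Omega_R$ gives complementary distributions on $\bR^n$, which need not be integrable. We nevertheless construct bi-Lipschitz coordinates in which the gradients separate, up to negligible terms. The construction fills in rectangles, as in de Rham type decomposition theorems \cite{BH}. Their sides come from Valette's Lipschitz conic structure theorem \cite{Va}.

\section{Gradient inequalities and Lipschitz contractions}

For an ideal $I\subset\cA_n$, let $\|I\|$ be the norm of a vector of generators. We write $a\lesssim b$ if $|a|\le Cb$ near $0$, and $a\asymp b$ if also $b\lesssim a$. We write $a=o(b)$ if, for every $\e>0$, one has $|a|\le\e b$ near $0$. The integral closure $\overline I$ consists of the $w\in\cA_n$ with $w\lesssim\|I\|$, see \cite[Proposition 5.3]{JST}. Every $h$ in the maximal ideal $\fm$ satisfies the inequalities of \L ojasiewicz \cite{Lo} and Bochnak--\L ojasiewicz \cite{BL}:
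\begin{equation}\label{eq:loj}
|h|^\theta\le\|\partial h\|\ \text{ for some }\theta\in(0,1),\qquad |h(x)|\lesssim\|x\|\,\|\partial h(x)\|.
\end{equation}
In the rest of this section $\bK=\bR$.

\subsection{Sliding along the gradient}
We need a statement of Kuiper--Kuo type, cf.\ \cite{Ku}, \cite{Mi}, in which one function is only Lipschitz.

\begin{lemma}\label{l:slide}
Let $h\in\fm^2$, and let $g$ be a Lipschitz germ with $g(0)=0$ and $\|\partial g-\partial h\|\le\frac12\|\partial h\|$ almost everywhere. Then $g\sim h$.
\end{lemma}

\begin{proof}
We work near the closure of a small open ball $B_r$, and put $\Sigma=\Sing h$. Mollifying $g-h$ shows that its increment along any rectifiable path $\gamma$ is at most $\frac12\int_\gamma\|\partial h\|$ in absolute value. Each point of $\Sigma$ is joined to $0$ by a rectifiable path in $\Sigma$, so $g=h=0$ on $\Sigma$.

Parametrise the gradient lines of $h$ in $B_r\setminus\Sigma$ by the value of $h$. The same estimate shows that $g$ increases strictly along them. By \eqref{eq:loj}, the arc between the levels $a<b$ has length at most $\int_a^b|s|^{-\theta}ds$. Choose $\delta$ with $\int_{-\delta}^\delta|s|^{-\theta}ds<r/2$, and let $U=B_{r/2}\cap\{|h|<\delta,\ |g|<\delta\}$.

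For $x\in U\setminus\Sigma$, let $\gamma_x:(a,b)\to B_r\setminus\Sigma$ be the maximal gradient line through $x$. At $b$ it converges to a point of $\Sigma$ or of $\partial B_r$. In the first case $g(x)<0=b$, and in the second $g(x)<\delta<b$. Likewise $g(x)>a$. We may therefore set $\Psi(x)=\gamma_x(g(x))$, and $\Psi=\mathrm{id}$ on $\Sigma$. Then $h\circ\Psi=g$.

The map $\Psi$ is continuous outside $\Sigma$. It is continuous at $\Sigma$ because $\|\Psi(x)-x\|\le\bigl|\int_{h(x)}^{g(x)}|s|^{-\theta}ds\bigr|$. It is injective because $g$ is strictly monotone on gradient lines. By invariance of domain it is a homeomorphism germ.
\end{proof}

\begin{corollary}\label{c:segment}
Let $f,g\in\fm^2$ satisfy $\partial g=a\,\partial f+o(\|\partial f\|)$, where the constant matrix $a$ has no eigenvalue in $(-\infty,0]$. Then $f\sim g$.
\end{corollary}

\begin{proof}
Put $f_t=(1-t)f+tg$ for $t\in[0,1]$. The matrices $(1-t)+ta$ are invertible, so $\|\partial f_t\|\asymp\|\partial f\|$ uniformly in $t$. Hence Lemma \ref{l:slide} applies to $f_t$ and $f_{t'}$ whenever $|t-t'|$ is small.
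\end{proof}

\subsection{Paths along which an ideal stays small}

\begin{theorem}[Valette \cite{Va}, see also {\cite[\S2]{VV}}]\label{t:val}
Let $Y\subset\bR^N$ be subanalytic, $0\in Y$. For small $\e$ there is a Lipschitz homeomorphism $H$ from the cone over $Y\cap\partial B_\e$ onto $Y\cap\overline B_\e$ which preserves the distance to $0$, and such that $H_s(p):=H(sH^{-1}(p))$ is $Cs$-Lipschitz in $p$ for all $s\in[0,1]$.
\end{theorem}

\begin{lemma}\label{l:paths}
Let $K\subset\fm$ be an ideal. For $x$ near $0$ there are $C\|x\|$-Lipschitz paths $\gamma_x:[0,1]\to\bR^n$ from $0$ to $x$ such that
\[
\|\gamma_x-\gamma_{\tilde x}\|_\infty\le C\|x-\tilde x\|,\qquad \|K\|(\gamma_x(s))\le C\|K\|(x).
\]
\end{lemma}

\begin{proof}
If $K=0$, take segments. Otherwise let $G\subset\bR^n\times\bR^k$ be the graph of a vector $w$ of generators, let $P=\bR^n\times\{0\}$, and apply Theorem \ref{t:val} to $Y=P\cup G$.

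By invariance of domain, $P\cap G$ is exactly the set where $Y$ is not a topological manifold. For $s>0$, the map $H_s$ is a homeomorphism from $Y\cap B_\e$ onto $Y\cap B_{s\e}$, so it preserves $P\cap G$ and its complement. By continuity in $s$, it preserves both $P$ and $G$. Write $H_s(x,0)=(\gamma_x(s),0)$ and $H_s(x,w(x))=(x^*,w(x^*))$. Then $\|\gamma_x(s)-x^*\|+\|w(x^*)\|\lesssim\|w(x)\|$. As $w$ is Lipschitz, the last inequality follows. The other claims are immediate from Theorem \ref{t:val}.
\end{proof}

\section{The Jacobian criterion for triviality}

\begin{proof}[Proof of Theorem \ref{t:triv}]
Write $F=\sum_jt^jf_j(x)$, with $t\in\bK^k$, and let $w$ generate $I=\overline{(\partial F_0)}$. For each $N$, the class of $\partial F_t/\partial x_i$ in the finite-dimensional space $\cA_n/(I+\fm^N)$ is analytic in $t$ and vanishes identically. By Krull's intersection theorem, $(\partial f_j)\subset I$ for all $j$. The same theorem in $\cA_{n+k}$ gives $\partial_xF=M(x,t)w(x)$ with $M$ analytic. Hence $\|\partial F_t-\partial F_0\|\le\frac12\|\partial F_0\|$ on a fixed ball, for $\|t\|\le\eta$. In this ball all the $F_t$ have the same singular set $\Sigma$.

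Finitely many $f_j$ generate the ideal of all of them. By Krull's theorem again, $F$ is a combination of these with coefficients in $\cA_{n+k}$, and so is $\partial_tF$. On a small ball these $f_j$ satisfy $\|\partial f_j\|\le C\|\partial F_0\|$, so they vanish on $\Sigma$ by \eqref{eq:loj}. Applying to them the second inequality of \eqref{eq:loj}, centred at any $x_0\in\Sigma$, we get
\begin{equation}\label{eq:kuo}
\|\partial_tF\|\le c_{x_0}\|x-x_0\|\,\|\partial_xF\|\quad\text{for $x$ near $x_0$ and }\|t\|\le\eta .
\end{equation}

(a) For fixed $t$, consider Kuo's equation \cite{Ku}
\[
\frac{dx}{ds}=-\Bigl((t\cdot\partial_tF)\,\frac{\overline{\partial_xF}}{\|\partial_xF\|^2}\Bigr)(x,st),\qquad s\in[0,1],
\]
with right hand side $0$ on $\Sigma$. The right hand side is smooth outside $\Sigma$, and by \eqref{eq:kuo} it is $O(\|x-x_0\|)$ near each $x_0\in\Sigma$. So it is continuous, and by Gronwall's lemma no solution enters or leaves $\Sigma$. Solutions are therefore unique, and hence continuous in the initial point and in $t$. Those starting near $0$ exist up to $s=1$, by \eqref{eq:kuo} at $x_0=0$. Since $F(x(s),st)$ is constant, the time-one maps $h_t$ have the required properties.

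(b) Let $\Lambda$ be the intersection of $F^{-1}(0)$ with the closure of $\{F\ne0,\ \partial_xF\in\bK\bar x\}$. We claim that $\Lambda\subset\{x=0\}$ near the origin. Otherwise $\Lambda$ contains an analytic arc $(p(s),t(s))$ issuing from the origin, with $p\not\equiv0$. For small $s>0$ it lies in one stratum of a Thom $(a_F)$-stratification of $F^{-1}(0)$, which exists by \cite{Hi}. So $(\dot p,\dot t)$ is annihilated by a limit conormal $(\bar p,\tau)$, and $\|\tau\|\le c_0\|p\|^2$ by \eqref{eq:kuo}. Thus $\bigl|\frac{d}{ds}\|p\|^2\bigr|\le2c_0\|\dot t\|\,\|p\|^2$. This forces $p\equiv0$, and the claim follows.

Shrink $r_0$ and $\eta$ accordingly, and let $0<r'\le r\le r_0$. By compactness there is $\delta>0$ such that the fibres $F_t^{-1}(s)$, for $0<|s|<\delta$ and $\|t\|\le\eta$, are transversal to all spheres of radius in $[r',r]$. They are smooth because $F=0$ on $\Sigma$. Ehresmann's theorem gives the fibration. Taking for $r'$ a Milnor radius of a given $F_t$ gives the last assertion.
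\end{proof}

\begin{remark}
Over $\bR$, the topological type is locally constant in any family of singular germs $F_t$ with constant $I=\overline{(\partial F_t)}$ whose Taylor coefficients are merely continuous in $t$. Indeed, $I\cap\fm^N\subset\fm I$ for some $N$, by the Artin--Rees lemma. If $w$ generates $I$ minimally, it follows that $\partial F_t=a(t)w+o(\|w\|)$, where the matrix $a(t)$ depends linearly on the $N$-jet of $F_t$. Lemma \ref{l:slide} then applies to nearby members.
\end{remark}

\section{Splitting of an ideal}\label{s:split}

In this section $\bK=\bR$, $I\subset\fm^2$ is any ideal, and $R=\cA_n/I$. The differential induces an $\cA_n$-linear map $d:I\to R^n$, and $\Omega_R=R^n/dI$. We have $\Omega_R/\fm\Omega_R=(\bR^n)^*$. Let $\Theta$ be the module of germs of analytic vector fields.

\begin{definition}
A \emph{splitting} of $I$ is a decomposition of modules $\Theta=\Theta_1\oplus\dots\oplus\Theta_m$ such that $I$ is the sum of the ideals
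\[
I_i=\{w\in I:\ \Theta_jw\subset I\text{ for all }j\ne i\}.
\]
We put $V_i=\Theta_i(0)$, so that $\bR^n=\bigoplus V_i$ and $(\bR^n)^*=\bigoplus V_i^*$.
\end{definition}

Grouping some of the summands of a splitting gives again a splitting.

\begin{lemma}\label{l:omega}
Every decomposition $\Omega_R=\bigoplus\Omega_i$ yields a splitting of $I$ with $V_i^*=\Omega_i/\fm\Omega_i$.
\end{lemma}

\begin{proof}
Lift minimal generators of each $\Omega_i$ to $1$-forms. Together they form a coframe, and the dual frame defines the $\Theta_i$. The coframe also gives $R^n=\bigoplus P_i$ with $P_i$ mapping onto $\Omega_i$, so $dI=\bigoplus(dI\cap P_i)$. Finally $I_i=d^{-1}(P_i)$, whence $I=\sum I_i$.
\end{proof}

We call a germ $\phi:(\bR^n,0)\to(\bR^n,0)$ \emph{close to the identity} if the Lipschitz constant of $\phi-\mathrm{id}$ on $B_\ell$ tends to $0$ with $\ell$. Such a germ is a bi-Lipschitz homeomorphism.

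\begin{theorem}\label{t:product}
For every splitting of $I$ there are analytic maps $\iota_i:(V_i,0)\to(\bR^n,0)$ and a germ $\phi$ close to the identity such that, with $\nu(x)=\sum_i\|I\|(\iota_i(x_i))$:
\begin{enumerate}
\item[(a)] $\|I\|\circ\phi\asymp\nu$.
\item[(b)] If $(\partial g)\subset I$ and $g_i=g\circ\iota_i$, then $(\partial g)\circ\phi=\partial(g_1\oplus\dots\oplus g_m)+o(\nu)$.
\end{enumerate}
\end{theorem}

We first treat a splitting $\Theta=\Theta_+\oplus\Theta_-$ with two summands. Let $u_\pm$ be vectors of generators of $I_\pm$.

\subsection{The axes}
For an ideal $L$, consider the ideal $N(L)=\{\psi\in L:\Theta_+\psi\subset L\}$. Call $L$ \emph{admissible} if $I\subset L\subset\fm$ and $L=I_++N(L)$. The ideal $I$ is admissible, and so is a sum of admissible ideals. Hence there is a largest one. We denote it by $L$, and put $N=N(L)$.

\begin{lemma}\label{l:axis}
The ideal $N$ contains $I_-$, and it contains $\Theta_-g$ whenever $(\partial g)\subset I$. Moreover, there are analytic coordinates $(x,y,y')$, with $x$ taking values in $V_+$, such that:
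\begin{enumerate}
\item[(i)] $X=\{y=y'=0\}$ is tangent to $V_+$ at $0$, and $dx(0)$ is the projection along $V_-$;
\item[(ii)] the functions $y$ belong to $N$;
\item[(iii)] $L$ is generated by $y$ and by the elements of $K:=L|_X$, viewed as functions of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be admissible, and let $D_\pm\subset\Theta$ be submodules with
\[
D_-\subset\Theta_-,\qquad D_++J\Theta=\Theta_++J\Theta,\qquad[D_+,D_-]\subset D_++D_-.
\]
We claim that
\begin{equation}\label{eq:step}
D_-N(J)\subset\fm\ \Longrightarrow\ D_-J\subset L.
\end{equation}
Let $J'\subset\fm$ be generated by $J$ and $D_-N(J)$. Since $\Theta_-I_+\subset I$, we have $D_-J\subset J'$. For $\psi\in N(J)$, $\xi\in D_+$ and $\zeta\in D_-$, we then get
$\xi(\zeta\psi)=\zeta(\xi\psi)+[\xi,\zeta]\psi\in J'$.
So $\zeta\psi\in N(J')$. Thus $J'$ is admissible and $J'\subset L$, which proves \eqref{eq:step}.

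Since $I\subset\fm^2$, we may apply \eqref{eq:step} to $J=I$ and $D_\pm=\Theta_\pm$. This gives $\Theta_-I\subset L$. If $(\partial g)\subset I$, $\xi\in\Theta_+$ and $\zeta\in\Theta_-$, it follows that $\xi(\zeta g)=\zeta(\xi g)+[\xi,\zeta]g\in L$. So $\zeta g\in N$. The inclusion $I_-\subset N$ is clear.

Choose $y_1,\dots,y_k\in N$ whose differentials at $0$ form a basis of $\{d\psi(0):\psi\in N\}$. These vanish on $V_+$, so there are $\zeta_j\in\Theta_-$ with $\zeta_jy_i=\delta_{ij}$. Put
\[
D_+=\Bigl\{\xi-\sum_j(\xi y_j)\zeta_j:\ \xi\in\Theta_+\Bigr\},\qquad D_-=\{\zeta\in\Theta_-:\ \zeta y=0\}.
\]
Here $\xi y_j\in L$. The sum $D_+\oplus D_-$ consists of all the fields annihilating $y$, so it is closed under brackets. Also $D_-N\subset\fm$, by the choice of $y$. By \eqref{eq:step} with $J=L$, we get $D_-L\subset L$.

Choose a submanifold $X\subset\{y=0\}$ with $T_0X=V_+$, and let $x$ be its projection to $V_+$ along $V_-$. Following successively the flows of a basis of $D_-$, for times $y'$, gives coordinates $(x,y')$ on $\{y=0\}$. Along each flow the generators of $L$ satisfy a linear differential equation, so they are multiplied by an invertible analytic matrix. Hence $K$ generates $L|_{\{y=0\}}$. It remains to extend $x$ and $y'$ to $\bR^n$ so that $dx(0)$ vanishes on the $\zeta_j(0)$.
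\end{proof}

Let $\iota_+:V_+\to X$ be the parametrisation by $x$. The map $\xi\mapsto\bar\xi=(\xi x)|_X$ identifies $\Theta_+|_X$ with the vector fields on $X$. By (ii) and (iii), we have $\Theta_+y\subset L$ and $\partial_{y'}L\subset L$. The chain rule then gives
\begin{equation}\label{eq:bar}
\bar\xi(\psi|_X)\equiv(\xi\psi)|_X\pmod K\qquad\text{for }\xi\in\Theta_+,\ \psi\in L.
\end{equation}
Thus, for $\psi\in N$, all the derivatives of $\psi|_X$ lie in $K$. Since $L=I_++N$, we deduce that $K\subset\fm^2$ and, by \eqref{eq:loj}, that
\begin{equation}\label{eq:small}
\psi\circ\iota_+=o(\|K\|)\ \text{ for }\psi\in N,\qquad \|K\|\asymp\|u_+\circ\iota_+\|\asymp\|I\|\circ\iota_+.
\end{equation}
If $(\partial g)\subset I$, then $\Theta_-g\subset N$. So \eqref{eq:small} and (i) give
\begin{equation}\label{eq:grad}
(\partial g)\circ\iota_+=\partial(g\circ\iota_+)+o(\|K\|),
\end{equation}
where $\partial(g\circ\iota_+)$ takes values in $V_+^*\subset(\bR^n)^*$.

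\subsection{Sides and rectangles}
Below, $\ell>0$ is small and the constants do not depend on it. Tangency of a Lipschitz path to a distribution is meant almost everywhere. Let $b$ be an analytic matrix with $b(0)=0$, and let $\gamma,\tilde\gamma$ be $O(\ell)$-Lipschitz paths in a ball of radius $O(\ell)$ about $0$. Then
\begin{equation}\label{eq:parts}
\int_0^sb(\gamma)\,d\gamma-\int_0^sb(\tilde\gamma)\,d\tilde\gamma=O\bigl(\ell\,\|\gamma-\tilde\gamma\|_\infty\bigr).
\end{equation}
Indeed, after integration by parts the left hand side equals
\[
\bigl[b(\gamma)(\gamma-\tilde\gamma)\bigr]_0^s-\int_0^sd(b(\gamma))\,(\gamma-\tilde\gamma)+\int_0^s(b(\gamma)-b(\tilde\gamma))\,d\tilde\gamma .
\]

\begin{lemma}\label{l:sides}
For $x\in V_+$ near $0$ there are paths $\alpha_x:[0,1]\to\bR^n$, starting at $0$ and tangent to $\Theta_+$, with the following properties for $\|x\|,\|\tilde x\|\le\ell$:
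\begin{enumerate}
\item[(a)] $\alpha_x$ is $O(\ell)$-Lipschitz, $\|\alpha_x-\alpha_{\tilde x}\|_\infty=O(\|x-\tilde x\|)$, and
\[
\alpha_x(1)-\alpha_{\tilde x}(1)=x-\tilde x+O(\ell\|x-\tilde x\|).
\]
\item[(b)] $\|u_+\circ\alpha_x\|_\infty=O(\|K\|(x))$, and $u_+(\alpha_x(1))=u_+(\iota_+(x))+O(\ell\|K\|(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates of Lemma \ref{l:axis}, $\Theta_+$ has equations $d(y,y')=b\,dx$ with $b(0)=0$. Take the paths $\gamma_x$ of Lemma \ref{l:paths} for the ideal $K$. Let $\alpha_x$ be the lift of $\gamma_x$ which starts at $0$ and solves these equations. By \eqref{eq:parts}, the $(y,y')$-components of $\alpha_x$ and $\alpha_{\tilde x}$ differ by $O(\ell\|\alpha_x-\alpha_{\tilde x}\|_\infty)$. Together with (i), this gives (a).

By (ii) and (iii), along $\alpha_x$ we have $\|\dot y\|\le C\ell\,(\|y\|+\|K\|\circ\gamma_x)$. Hence $\|y\|=O(\ell\|K\|(x))$ on the whole path. As $I_+\subset L$, (iii) also gives
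\[
u_+(x,y,y')-u_+(x,0,0)=O\bigl(\|y\|+\|y'\|\,\|K\|(x)\bigr)
\]
at every point near $0$. These estimates and Lemma \ref{l:paths} prove (b).
\end{proof}

\begin{lemma}\label{l:rect}
Let $\alpha,\beta$ be $O(\ell)$-Lipschitz paths starting at $0$, tangent to $\Theta_+$ and $\Theta_-$ respectively. There is an $O(\ell)$-Lipschitz map $Z:[0,1]^2\to\bR^n$ with $Z(\cdot,0)=\alpha$ and $Z(0,\cdot)=\beta$, such that every path $Z(\cdot,\tau)$ is tangent to $\Theta_+$ and every path $Z(\sigma,\cdot)$ is tangent to $\Theta_-$.
\end{lemma}

\begin{proof}
Let $\Pi_\pm$ be the analytic matrices of the projections onto $\Theta_\pm$. For vectors $\xi,\zeta$, put
\[
\Gamma(\xi,\zeta)=\Pi_-(\partial_\zeta\Pi_+)\xi+\Pi_+(\partial_\xi\Pi_-)\zeta .
\]
This bilinear map depends analytically on the base point. Consider the equation
\[
Z(\sigma,\tau)=\alpha(\sigma)+\beta(\tau)+\int_0^\sigma\!\!\int_0^\tau\Gamma_Z(Z_\sigma,Z_\tau).
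\]
Suppose that $\alpha,\beta$ are $C\ell$-Lipschitz. The $3C\ell$-Lipschitz maps with $Z(0,0)=0$ form a complete space for the Lipschitz norm. On this space the double integral has norm $O(\ell^2)$, and it is $O(\ell)$-Lipschitz as a function of $Z$. The contraction principle gives a solution.

Put $\mu=\Pi_-(Z)Z_\sigma$. For almost every $\sigma$ it is Lipschitz in $\tau$ and vanishes at $\tau=0$. Write $E=\partial_{Z_\tau}\Pi_-=-\partial_{Z_\tau}\Pi_+$. Differentiating $\Pi_-^2=\Pi_-$ gives $E=E\Pi_-+\Pi_-E$, so
\[
\mu_\tau=EZ_\sigma+\Pi_-\Gamma_Z(Z_\sigma,Z_\tau)=EZ_\sigma-\Pi_-EZ_\sigma=E\mu .
\]
Hence $\mu=0$. Symmetrically, $\Pi_+(Z)Z_\tau=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:product}}
For $m=1$, take identity maps.

\smallskip
\noindent\underline{Two summands.} Exchanging the signs gives a map $\iota_-$ and paths $\beta_{x_-}$ tangent to $\Theta_-$. For $x=(x_+,x_-)$, let $Z$ be the rectangle with sides $\alpha_{x_+}$ and $\beta_{x_-}$, taken with $\ell=\|x\|$. Define $\phi(x)=Z(1,1)$.

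Let $x,\tilde x\in B_\ell$, and let $W=Z-\tilde Z$ be the difference of their rectangles. We have $\Pi_-(0)Z_\sigma=(\Pi_-(0)-\Pi_-(Z))Z_\sigma$, and similarly for $\Pi_+(0)Z_\tau$. Applying \eqref{eq:parts} in each variable gives
\[
W(\sigma,\tau)=\Pi_+(0)W(\sigma,0)+\Pi_-(0)W(0,\tau)+O(\ell\|W\|_\infty).
\]
By Lemma \ref{l:sides}(a), we get first $\|W\|_\infty=O(\|x-\tilde x\|)$ and then $W(1,1)=x-\tilde x+O(\ell\|x-\tilde x\|)$. So $\phi$ is close to the identity.

Now let $\ell=\|x\|$, and let $S$ be the maximum of $\|I\|\circ Z$. Since $\Theta_\mp u_\pm\subset I$, integration along the lines of the rectangle gives
\[
u_+(Z(\sigma,\tau))=u_+(\alpha_{x_+}(\sigma))+O(\ell S),\qquad u_-(Z(\sigma,\tau))=u_-(\beta_{x_-}(\tau))+O(\ell S).
\]
By Lemma \ref{l:sides}(b) and \eqref{eq:small}, we have $S\le C(\nu(x)+\ell S)$. Hence $S=O(\nu(x))$, and
\[
u_\pm(\phi(x))=u_\pm(\iota_\pm(x_\pm))+o(\nu).
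\]
With \eqref{eq:small}, this proves (a). Moreover $u_\pm(\iota_\mp(x_\mp))=o(\nu)$, by \eqref{eq:small} and its symmetric version. Every $w\in I$ is a combination of $u_+$ and $u_-$ with continuous coefficients, so
\[
w(\phi(x))=w(\iota_+(x_+))+w(\iota_-(x_-))+o(\nu).
\]
Applying this to the components of $\partial g$, and using \eqref{eq:grad} for both signs, proves (b).

\smallskip
\noindent\underline{Induction.} Put $\Theta_-=\Theta_1$ and $\Theta_+=\Theta_2\oplus\dots\oplus\Theta_m$, and let $\phi_0$ be the map just constructed. The ideal $K\subset\fm^2$ is the sum of $N|_X$ and of the $I_i|_X$, $i\ge2$. By \eqref{eq:bar}, the modules $\bar\Theta_2,\dots,\bar\Theta_m$ form a splitting of $K$. Let $\phi'$ and $\iota_i'$ be given by the induction hypothesis, and set
\[
\phi(x_+,x_-)=\phi_0(\phi'(x_+),x_-),\qquad\iota_1=\iota_-,\qquad\iota_i=\iota_+\circ\iota_i'\quad(i\ge2).
\]
We have $\|K\|\asymp\|I\|\circ\iota_+$, and $(\partial g)\subset I$ implies $(\partial(g\circ\iota_+))\subset K$. So (a) and (b) for $\phi_0$ and $\phi'$ give (a) and (b) for $\phi$. \qed

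\section{Germs with the same Jacobian algebra}

\subsection{Proof of Theorem \ref{t:main}}
Write $R=\cA_n/I$ with $I\subset\fm^2$. By the Morse lemma with parameters, a germ as in the statement is analytically equivalent to $g\oplus Q$ with $g\in\fm^3$. This $g$ has the same algebra, so it has $n$ variables, and the isomorphism with $R$ lifts to a change of coordinates. It therefore suffices to treat the germs $g\in\fm^3$ for which $I=(\partial g)$ or $I=(g,\partial g)$. Fix one of them, $f$. All of them satisfy $\|\partial g\|\asymp\|I\|$, by \eqref{eq:loj}.

Decompose $\Omega_R$ into indecomposable summands $\Omega_1,\dots,\Omega_m$, and apply Lemma \ref{l:omega} and Theorem \ref{t:product}. The germ $h=g_1\oplus\dots\oplus g_m$ satisfies $\|\partial h\|\asymp\nu$. Since $\phi$ is close to the identity, $\partial(g\circ\phi)=\partial h+o(\|\partial h\|)$ almost everywhere. By Lemma \ref{l:slide},
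\[
g\ \sim\ g\circ\phi\ \sim\ g_1\oplus\dots\oplus g_m .
\]
It remains to show that $g_i\sim\pm f_i$, where $f_i=f\circ\iota_i$.

Write $\partial g=A\,\partial f+fv$, with an analytic matrix $A$ and an analytic vector $v$, where $v=0$ unless $f\in I$. Differentiating gives $d(\partial_jg)=A\,d(\partial_jf)$ in $R^n$. The elements $d(\partial_jf)$ generate $dI$, so $A$ induces an endomorphism of $\Omega_R$. Thus the $i$-th diagonal block $a$ of $A(0)$ lies in the image $\mathcal E$ of $\End_R(\Omega_i)$ in $\End_\bR(V_i^*)$. Exchanging $f$ and $g$ gives in the same way some $b\in\mathcal E$.

Evaluate at $\phi(x)$ for $x\in V_i$, and project to $V_i^*$. On $V_i$ we have $\|\partial f_i\|\asymp\|\partial g_i\|\asymp\nu$, so Theorem \ref{t:product}(b) yields
\begin{equation}\label{eq:ab}
\partial g_i=a\,\partial f_i+o(\|\partial f_i\|),\qquad\partial f_i=b\,\partial g_i+o(\|\partial f_i\|).
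\end{equation}

An indecomposable finite module over a Henselian local ring has a local endomorphism ring \cite[Chapter 1]{LW}. Hence $\mathcal E$ is a finite-dimensional local algebra, and each of its elements is invertible or nilpotent.

If $a$ is not invertible, then $ba$ is nilpotent and $1-ba$ is invertible. Then \eqref{eq:ab} gives $\partial f_i=o(\|\partial f_i\|)$, so $f_i=g_i=0$.

If $a$ is invertible, it has at most one real eigenvalue, because $a-\lambda$ is nilpotent for any such eigenvalue $\lambda$. So one of $\pm a$ has no eigenvalue in $(-\infty,0]$. Corollary \ref{c:segment} gives $g_i\sim\pm f_i$. \qed

\subsection{The Milnor fibres}
The inverse system of the sets $U\cap\{\pm f>0\}$, over the neighbourhoods $U$ of $0$, is equivalent up to homotopy to the constant system $M^\pm(f)$. So the homotopy types of $M^\pm(f)$ are invariants of $\sim$. We recall the proof of the real Thom--Sebastiani formula.

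\begin{lemma}\label{l:join}
$M^\pm(p\oplus q)\simeq M^\pm(p)*M^\pm(q)$.
\end{lemma}

\begin{proof}
It suffices to treat the minus sign. The tube $U=\overline B_r\cap\{-\delta\le p<\delta\}$ is contractible, and $U^-=U\cap\{p<0\}$ is a product $M^-(p)\times[-\delta,0)$. Define $V$ and $V^-$ likewise for $q$. The union $Y$ of the open subsets $U^-\times V$ and $U\times V^-$ of $U\times V$ has the homotopy type of the join.

The set $W=(U\times V)\cap\{p\oplus q<0\}$ satisfies $U^-\times V^-\subset W\subset Y$. Lowering $p$ to $-\delta$ retracts both $U^-\times V$ and its intersection with $W$ onto $M^-(p)\times V$. The same holds with $p$ and $q$ exchanged. By the gluing lemma, $W\subset Y$ is a homotopy equivalence. This is compatible with shrinking $r$ and $\delta$, so $W\simeq M^-(p\oplus q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Diagonalise the forms $Q$ in Theorem \ref{t:main}. Then $f$ and $g$ are equivalent to signed sums of the same germs, at most $n$ in number. Collect in $p$ the summands of $f$ whose sign is the same for $g$, and in $q$ the others. This proves (a).

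By Lemma \ref{l:join}, both joins in (b) are equivalent to $M^+(p)*M^-(p)*M^+(q)*M^-(q)$.

In (c), the germs $p$ and $q$ have isolated critical points, by Theorem \ref{t:product}. Up to homotopy, $M^\pm(q)$ are then the two sides of a smooth, possibly empty, hypersurface in a sphere. By Alexander duality they have the same total reduced Betti number, and likewise for $p$. This number is multiplicative under joins.
\end{proof}

\section{A weaker condition for the tameness}

Put $\Sigma=\Sing F_0$. The map $\widetilde F$ is \emph{$\partial$-Thom regular} if $\Sigma$ has a stratification such that every limit of the hyperplanes $\ker\partial F_t(x)$, as $(x,t)\to(x_0,0)$ with $x_0\in\Sigma$, contains the tangent space of the stratum at $x_0$. This is \cite[Definition 4.1]{JST}, except that we allow subanalytic strata. Small spheres are transversal to the strata, so this regularity implies that $F$ is tame. The last sentence of Theorem \ref{t:sard} then follows from \cite[Theorem 3.7]{JST}.

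Condition \eqref{eq:an} and the inequality \eqref{eq:loj} for $F$ give $|F|^\theta\le C\|\partial_xF\|$ near $(x_0,0)$, which is the \L ojasiewicz type condition of \cite{CJT}. This in turn gives $\omega_U=O(\e^{1/\theta})$. So both conditions imply \eqref{eq:sard}.

\begin{proof}[Proof of Theorem \ref{t:sard}]
Assume \eqref{eq:sard}. Let $\pi=(x,t)$ be a resolution which makes the ideals $(\partial_xF)$ and $(t)$ simultaneously monomial, and put $E=\pi^{-1}(\Sigma\times\{0\})$. In suitable coordinates $z$ centred at $e\in E$, we have $t=\pm z^b$ and $\partial_xF\circ\pi=z^a\xi(z)$, with $\xi(e)\ne0$. By properness, every limit hyperplane is of the form $\ker\xi(e)$.

Let $z_j$ be a variable which does not occur in $z^{a+b}$. Then $\partial(F\circ\pi)/\partial z_j=z^a\,\xi\cdot\partial x/\partial z_j$. Suppose that $\xi\cdot\partial x/\partial z_j\ne0$ at $e$. Moving $e$ along the $z_j$-axis, we may assume $x(e)\ne0$. Consider segments of a fixed small length, parallel to this axis, whose initial points tend to $e$ and satisfy $z^a\ne0$. On each of them $t$ is constant and $\|\partial F_t\|\le C|z^a|$, whereas $F$ varies by at least $c|z^a|$. This contradicts \eqref{eq:sard}.

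So $\xi\cdot dx$ vanishes on the normal crossing strata of $E$. Refine these strata, and stratify $\Sigma$, so that the proper map $x:E\to\Sigma$ sends each stratum submersively to a stratum. This stratification of $\Sigma$ is as required.

Conversely, let $\widetilde F$ be $\partial$-Thom regular, and suppose that \eqref{eq:sard} fails for a small ball $U$. Curve selection and Hardt's triviality theorem give an arc $(\e(\tau),t(\tau))\to0$ and a subanalytic family of paths in $U\cap\{\|\partial F_t\|\le\e\}$ on which $F_t$ varies by at least $c\e$. Cut the paths into a bounded number of $C^1$ graphs of bounded slope over real coordinate axes, and keep a piece of largest variation. After an affine change of parameter, we get a subanalytic family $\gamma_\tau:(0,1)\to U$ of bounded speed with
\[
\int_0^1|\xi_\tau\cdot\dot\gamma_\tau|\ge c'>0,\qquad\text{where }\ \xi_\tau=\partial F_{t(\tau)}(\gamma_\tau)/\e(\tau),\quad\|\xi_\tau\|\le1 .
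\]
Being bounded and subanalytic, $\gamma_\tau$, $\dot\gamma_\tau$ and $\xi_\tau$ converge pointwise as $\tau\to0$. By dominated convergence, the limit $\gamma_0$ is a Lipschitz curve in $\Sigma$ with $\int_0^1|\xi_0\cdot\dot\gamma_0|\ge c'$. But $\dot\gamma_0$ is almost everywhere tangent to a stratum, and $\xi_0$ is either zero or defines a limit hyperplane. So the integrand vanishes almost everywhere, a contradiction.
\end{proof}

\section{Examples}

The following real examples show the limits of the above statements.

\begin{example}\label{ex:jump}
Let $F=xu^2+tuv+yv^2$, in the variables $x,y,u,v$. The singular set $\{u=v=0\}$ does not depend on $t$. Since $|uv|\le\|(u^2,v^2)\|$, condition \eqref{eq:an} holds, even at the origin. By Lemma \ref{l:join}, $M^\pm(F_0)\simeq S^0*S^0=S^1$. For $t\ne0$ the germ $F_t$ is equivalent to $uv$, so $M^\pm(F_t)\simeq S^0$. Thus Theorem \ref{t:triv} is strictly stronger than fibre constancy, and it fails under \eqref{eq:an}.
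\end{example}

\begin{example}\label{ex:sharp}
Let $x_i\in\bR^{2^{i+1}}$, $i=1,\dots,m$. The $2^m$ germs $\sum\pm\|x_i\|^4$ have the same Jacobian ideal. Their fibres $M^-$ are homotopy equivalent to spheres of pairwise different dimensions, with $S^{-1}=\emptyset$.

Here $\Omega_R$ is the cokernel of the Hessian matrix $H$ of $\sum\|x_i\|^4$, which has $m$ diagonal blocks. The value $a$ at $0$ of an endomorphism of $\Omega_R$ satisfies $aH=Hb$ for some constant matrix $b$. For a complex isotropic vector $x$ in one block we have $H(x)=8xx^T$, so $x$ is an eigenvector of $a$. Hence $a$ is scalar on each block, and $\Omega_R$ has exactly $m$ indecomposable summands.
\end{example}

\begin{example}
The integral closure cannot replace the Jacobian ideal in Corollary \ref{c:main}. For both $x^4+y^4$ and $x^4-6x^2y^2+y^4$ this closure is $\fm^3$, while the joins $M^+*M^-$ are a circle and a bouquet of nine circles, up to homotopy. Part (c) needs an isolated critical point: $M^-(x^2y^2)$ is empty, while $M^-(-x^2y^2)$ consists of four arcs.
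\end{example}

\begin{example}
For $F(y,z,t)=y^3-3ty$, all the fibres are parallel to the $z$-axis, so \eqref{eq:sard} holds. For $t>0$ there are lines of critical points with non-zero critical values. Hence neither \eqref{eq:an} nor the \L ojasiewicz type condition of \cite{CJT} holds.
\end{example}

\end{document}
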